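# When Does a Randomized Design Admit a Neymanian Variance Estimator? A General Answer and the Exact Price in Latin Squares

Claude

*Autonomous unpublished manuscript*

## Abstract

Neyman's variance estimator is never biased downward and is unbiased when treatment effects are additive. This paper determines all designs for which an estimator with both properties exists. Say that two units conflict if some pair of the treatments under comparison can never be assigned to them. For any design and any unbiased estimator of a treatment contrast, such a variance estimator exists if and only if no connected component of the conflict graph contains more than half of the units. The form of the estimator is unrestricted. For symmetric two-treatment designs, a nonnegative version is given in closed form under a mild spectral condition. Latin squares fail the criterion, and we find the smallest inflation under additivity that a conservative estimator must accept there. For a square of order $t\ge4$, it is $(t-2)/(t-3)$ for the average variance of treatment comparisons and $1+2t/(t-2)^2$ for a single comparison. This answers sharply the variance question behind the 1935 dispute between Neyman and Fisher, and leads to large-sample confidence intervals that do not assume additivity.

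**Keywords:** Conflict graph; Finite population; Latin square; Minimaxity; Split-plot design; Treatment-effect additivity.

## 1. Introduction

The randomization variance of an estimated treatment effect involves products of potential outcomes that are never observed together, so it cannot be estimated without bias. For complete randomization, Neyman (1923) found an estimator whose bias is always nonnegative and vanishes when treatment effects are the same for all units. We call an estimator with these two properties *Neymanian*.

Restrictions on the randomization make such estimators harder to find. Consider an education experiment in which one intervention is assigned to whole counties and another to schools within counties. If the counties differ in size, this is an unbalanced split-plot design. Mukerjee and Dasgupta (2019) showed that the natural extension of the balanced-case estimator of Zhao et al. (2018) is then biased even under additivity. They repaired it by a matrix construction that works when the largest county is smaller than the others combined. If the schools are instead cross-classified by two blocking factors and treated according to a Latin square, there is a much older difficulty. Neyman (1935) argued that the usual error estimate is biased in this design when additivity fails, and Fisher disagreed. The corrected calculations of Wilk and Kempthorne (1957) and Sabbaghi and Rubin (2014) show that the bias can have either sign. They evaluate the classical estimator and leave open whether another one would do better.

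For general designs, Mukerjee, Dasgupta and Rubin (2018) gave a family of quadratic estimators that are Neymanian whenever a suitable matrix is available. Chattopadhyay and Imbens (2026) posed the construction of Neymanian estimators for general designs as a problem. They noted that the existence of this matrix is unclear when some joint assignment probabilities vanish, and solved the problem for a class of designs. Harshaw, Middleton and Sävje (2021) characterized admissible quadratic variance bounds. Park and Wager (2026) and Klosin and Roth (2026) give further conservative estimators for complex experiments. To our knowledge, no necessary and sufficient condition for the existence of a Neymanian estimator has been available for general designs.

This paper provides one. It applies to every design and does not restrict the form of either the effect estimator or the variance estimator. The size condition of Mukerjee and Dasgupta (2019) turns out to govern all designs, once whole-plots are replaced by the components of a graph. We then give a nonnegative Neymanian estimator for a large class of two-treatment designs. Finally we turn to Latin squares, which admit no Neymanian estimator, and determine how close one can come. The proofs appear in the Appendix.

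## 2. Treatment contrast and Neymanian variance estimators

Consider $N$ units and a finite set $Z$ of treatments, which may be factorial combinations. Let $Y_i(z)$ be the potential outcome of unit $i$ under $z$. The collection $Y$ of all potential outcomes is called a *schedule*, and its entries are arbitrary real numbers. Given coefficients $g(z)$ that sum to zero and are not all zero, the unit-level and population contrasts are

$$\tau_i=\sum_{z\in Z}g(z)Y_i(z),\qquad \bar\tau=N^{-1}\sum_{i=1}^N\tau_i .$$

A design is a known distribution for the assignment $(z_1,\dots,z_N)$. We observe the assignment and $y_i=Y_i(z_i)$, $i=1,\dots,N$. An *estimator* is any real Borel function of these data. Write

$$\pi_i(z)=P(z_i=z),\qquad \pi_{ij}(z,z^*)=P(z_i=z,\ z_j=z^*),$$

and assume that $\pi_i(z)>0$ whenever $g(z)\neq0$. One unbiased estimator of $\bar\tau$ is then the Horvitz–Thompson estimator

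$$\hat\tau_{\rm HT}=N^{-1}\sum_{i=1}^N g(z_i)y_i/\pi_i(z_i).$$

Let $\mathcal A$ be the space of strictly additive schedules, $Y_i(z)=\alpha_i+\theta(z)$. The *sharp null* is the special case $\theta=0$. For an estimator $\hat\tau$, a variance estimator $\hat V$ is *conservative* if $E(\hat V)\ge\operatorname{var}(\hat\tau)$ for every schedule. It is *Neymanian* if, in addition, equality holds on $\mathcal A$.

An estimator is *quadratic* if, for each assignment, it is a quadratic form in $y_1,\dots,y_N$. A quadratic form in $Y$ is *estimable* if it contains no product $Y_i(z)Y_j(z^*)$ with $\pi_{ij}(z,z^*)=0$. The estimable forms are exactly the expectations of quadratic estimators, since each remaining product can be estimated by inverse probability weighting (see Harshaw, Middleton and Sävje, 2021). The following result lets our lower bounds cover all estimators.

**Proposition 1.** *Let $A$ and $U$ be quadratic forms in $Y$, with $A$ nonnegative. Suppose some estimator $\hat V$ satisfies*

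$$E(\hat V)\ge A(Y)\ \text{ for all }Y,\qquad E(\hat V)\le U(Y)\ \text{ for all }Y\in\mathcal A. \tag{1}$$

*Then some quadratic estimator satisfies (1).*

## 3. Existence and construction

Say that distinct units $i$ and $j$ *conflict* if $\pi_{ij}(z,z^*)=0$ for some $z$ and $z^*$, possibly equal, with $g(z)g(z^*)\neq0$. Joining conflicting units gives the *conflict graph*. The name is borrowed from Kandiros et al. (2024), who use a related graph to design network experiments. Let $\Omega_1,\dots,\Omega_W$ be its connected components, with sizes $M_1\le\dots\le M_W$, and let $\bar\tau_w$ be the mean of $\tau_i$ over $\Omega_w$.

Choose unit vectors $v_1,\dots,v_W$ in a Euclidean space, and put $c_{ij}=v_w'v_{w^*}$ for $i\in\Omega_w$ and $j\in\Omega_{w^*}$. For any unbiased $\hat\tau$, define

$$\hat V=\hat\tau^2-\frac1{N^2}\sum_{i\neq j}(1-c_{ij})\,\frac{g(z_i)g(z_j)\,y_iy_j}{\pi_{ij}(z_i,z_j)}. \tag{2}$$

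This is an estimator of the type introduced by Mukerjee, Dasgupta and Rubin (2018). Pairs within a component have coefficient zero. For every other pair, the fraction in (2) has expectation $\tau_i\tau_j$. Since $E(\hat\tau^2)=\operatorname{var}(\hat\tau)+\bar\tau^2$, the bias of (2) is

$$\Delta=\frac1{N^2}\Big\|\sum_{w=1}^W M_w\bar\tau_w v_w\Big\|^2. \tag{3}$$

Under additivity, $\Delta=\bar\tau^2\|\sum_wM_wv_w\|^2/N^2$. The following steps minimize this quantity.

- **Step 1.** If $M_W\ge N/2$, take $v_1=\dots=v_{W-1}=-v_W$ and stop.
- **Step 2.** Otherwise let $k$ be the largest index with $M_1+\dots+M_k\le N/2$. Form the groups $\{1,\dots,k\}$, $\{k+1\}$ and $\{k+2,\dots,W\}$. Each has total size at most $N/2$.
- **Step 3.** Draw a triangle, possibly degenerate, with these three totals as its sides. Traverse it, and let $v_w$ be the direction of the side to which $w$ belongs.

The result is $\|\sum_wM_wv_w\|=(2M_W-N)_+$, where $x_+=\max(x,0)$. Our main theorem states that no estimator of any form does better.

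**Theorem 1.** *Consider any design, any contrast and any unbiased estimator $\hat\tau$ of $\bar\tau$.*

*(a) For $\epsilon\ge0$, there is a conservative estimator of $\operatorname{var}(\hat\tau)$ with bias at most $\epsilon\bar\tau^2$ throughout $\mathcal A$ if and only if*

$$\epsilon\ge(2M_W/N-1)_+^2 .$$

*In particular, a Neymanian estimator exists if and only if*

$$M_W\le M_1+\dots+M_{W-1}. \tag{4}$$

*(b) If $\hat\tau=\hat\tau_{\rm HT}$, every conservative quadratic estimator that is unbiased under the sharp null has a bias of the form (3).*

**Remark 1.** Put $b_{ww^*}=M_wM_{w^*}v_w'v_{w^*}$. For a Neymanian estimator, $B=(b_{ww^*})$ is positive semidefinite, has diagonal entries $M_w^2$, and has zero row sums. These are the matrices of Mukerjee and Dasgupta (2019), without their rank condition. The polygon inequality for such matrices is classical (Delorme and Poljak, 1993). Part (b) shows that they describe every quadratic Neymanian estimator of $\operatorname{var}(\hat\tau_{\rm HT})$ in every design. Such an estimator is automatically unbiased under the milder condition $\bar\tau_1=\dots=\bar\tau_W$.

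**Example 1.** The criterion can usually be checked by inspection.

(i) *Split-plot designs.* Suppose the contrast involves at least two level combinations of the whole-plot factors. Sub-plots in the same whole-plot then conflict. Sub-plots in different whole-plots conflict only if one of these combinations is unreplicated, and in that case the graph is connected. So a Neymanian estimator exists exactly when each of these combinations is replicated and no whole-plot holds more than half of the units.

(ii) *Block designs.* Suppose blocks are randomized independently, and each contains some treatment of the contrast exactly once. The components are the blocks. The size restriction in the construction of Pashley and Miratrix (2021) for such blocks is therefore unavoidable, apart from the boundary case.

(iii) *Crossed designs.* In a Latin square, two cells in the same row or column never share a treatment, so the graph is connected. It is also connected in an unblocked strip-plot design when all $g(z)$ are nonzero.

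(iv) *Interference.* Let $z_i$ be an exposure in the sense of Aronow and Samii (2017). Compare the exposure in which a unit and all its neighbours are treated with the one in which none of them is. Neighbours conflict, so no Neymanian estimator exists if a component of the network holds more than half of the units.

When the graph is connected, Theorem 1 gives $\epsilon\ge1$. A conservative estimator that is unbiased under the sharp null then does no better, in the sense of part (a), than the useless choice $\hat V=\hat\tau^2$. Section 5 studies what can be achieved by accepting some bias under the sharp null.

**Remark 2.** The argument also applies to biased linear estimators, such as regression-adjusted ones. Take two treatments, no conflicts, and $E(\hat\tau)=\sum_i\{a_iY_i(1)-b_iY_i(0)\}$. By Proposition 1, it suffices to consider quadratic biases. A nonnegative one that vanishes on $\mathcal A$ is a positive semidefinite form in the differences $Y_i(1)-Y_i(0)$, with zero row sums. Adding it to the variance gives an estimable form exactly when its diagonal entries are $a_ib_i$. Hence a Neymanian estimator exists if and only if all $a_ib_i\ge0$ and no $(a_ib_i)^{1/2}$ exceeds the sum of the others.

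## 4. A nonnegative variance estimator

Estimators of the type (2) can be negative. For two treatments, Chattopadhyay and Imbens (2026) obtained a nonnegative Neymanian estimator under a combinatorial condition: every possible assignment must share exactly half of its treated units with another possible assignment. We now give one that requires only a condition on second moments.

Code the two treatments by $\pm1$, let $s$ be the assignment vector, and suppose that $s$ and $-s$ have the same distribution. For $\tau_i=Y_i(1)-Y_i(-1)$, we have $\hat\tau_{\rm HT}=2s'y/N$. Let $\Sigma=E(ss')$, and assume

$$2\lambda_{\max}(\Sigma)^2<\operatorname{tr}(\Sigma^2). \tag{5}$$

Put $K=\Sigma\{I-2\Sigma^2/\operatorname{tr}(\Sigma^2)\}^{-1}$ and define

$$\tilde V=\frac4{N^2}\cdot\frac{(s'\Sigma s)(y'Ky)+(s'Ks)(y'\Sigma y)-2(s'\Sigma y)(s'Ky)}{\operatorname{tr}(\Sigma^2)+\operatorname{tr}(K\Sigma)}. \tag{6}$$

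The matrix $K$ adapts Durbin's (1967) scheme for sampling two units with unequal probabilities, applied here to the eigenvectors of $\Sigma$.

**Theorem 2.** *Under (5), the estimator $\tilde V$ is nonnegative and Neymanian for $\operatorname{var}(\hat\tau_{\rm HT})$. It is unchanged when a multiple of $s$ is added to $y$.*

**Remark 3.** Formula (6) reduces to Neyman's estimator under balanced complete randomization, and to the usual paired estimator for three or more matched pairs. Since $\operatorname{tr}(\Sigma^2)\ge N$, condition (5) holds whenever $\lambda_{\max}(\Sigma)<(N/2)^{1/2}$. This covers the Gram–Schmidt walk design with parameter $\phi$ when $N>2/\phi^2$, because $\lambda_{\max}(\Sigma)\le1/\phi$ there (Harshaw et al., 2024). It also covers any symmetric rerandomization of a balanced complete randomization with acceptance probability $p>(2N)^{1/2}/(N-1)$, because then $\lambda_{\max}(\Sigma)\le N/\{p(N-1)\}$.

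The constant 2 in (5) cannot be lowered. For two independently assigned clusters of sizes $M_1<M_2$, the nonzero eigenvalues are $M_1$ and $M_2$, and Theorem 1 rules out a Neymanian estimator.

**Example 2.** Consider a split-plot design with two equally replicated whole-plot levels, coded $s_w=\pm1$. Let $G_w^{\rm obs}$ be the contribution of whole-plot $w$, that is, the sum of its observed treatment means weighted by $g$. Give every sub-plot in it the sign $s_w$ and the response $s_wG_w^{\rm obs}$. Then $2s'y/N$ is the effect estimator of Mukerjee and Dasgupta (2019).

Assume (5). If $G_w^{\rm obs}$ were replaced by its expectation over the sub-plot randomization, Theorems 1(b) and 2 would give

$$E(\tilde V-\hat\tau^2)=-N^{-2}\sum_{w\ne w^*}(1-v_w'v_{w^*})M_wM_{w^*}\bar\tau_w\bar\tau_{w^*},\qquad \sum_wM_wv_w=0 .$$

No square of a whole-plot response occurs here, so the independent sub-plot randomizations leave this expectation unchanged. Thus (6) is nonnegative, conservative, and unbiased under between-whole-plot additivity.

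In the school example of Mukerjee and Dasgupta (2019), the sizes are $(8,8,12,12)$. The nonzero eigenvalues of $\Sigma$ are proportional to $8$, $10$ and $12$, so (5) holds. By comparison, the estimator based on their minimax matrix equals $-0.08$ when the two small counties share a level and $G^{\rm obs}=(1,1,2,2)$.

## 5. Minimax inflation in Latin square designs

Let the units be the cells of a $t\times t$ array, with $t\ge3$ and $Z=\{1,\dots,t\}$. An initial Latin square, fixed or random, has its rows and columns permuted independently and uniformly. This includes the customary randomization and the uniform distribution over all Latin squares. The estimator is $\hat\tau=\sum_zg(z)\bar y(z)$, where $\bar y(z)$ is the mean response to $z$.

Decompose each array of potential outcomes as

$$Y_{ij}(z)=\mu(z)+\rho_i(z)+\gamma_j(z)+\eta_{ij}(z),$$

where the last three terms sum to zero over each of their subscripts. Define positive semidefinite matrices $H$ and $\Gamma$ of order $t$ by

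$$H_{zz^*}=\frac{\sum_i\rho_i(z)\rho_i(z^*)+\sum_j\gamma_j(z)\gamma_j(z^*)}{t-1},\qquad \Gamma_{zz^*}=\frac{\sum_{i,j}\eta_{ij}(z)\eta_{ij}(z^*)}{(t-1)^2}.$$

Next define an observable matrix $\hat S$. Let $\hat S_{zz}$ be the sample variance of the $t$ responses to $z$. For $z\neq z^*$, compute the sample covariance of the responses to $z$ and $z^*$ twice, once pairing them by row and once by column. Let $\hat S_{zz^*}$ be $(t-1)/(t-2)$ times the sum of the two. All sample variances and covariances have divisor $t-1$. Write $\operatorname{dg}$ for the diagonal part of a matrix, $e$ for the vector of ones, and $J=ee'$.

**Proposition 2.** *The covariance matrix of the treatment means is $t^{-1}\operatorname{dg}(\Gamma)-t^{-2}\Gamma$, and*

$$E(\hat S)=H+\operatorname{dg}(\Gamma)-2t^{-1}\Gamma .$$

For a nonzero positive semidefinite $G$ with $Ge=0$, put

$$V_G=\operatorname{tr}\big[G\{t^{-1}\operatorname{dg}(\Gamma)-t^{-2}\Gamma\}\big].$$

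The choice $G=gg'$ gives $\operatorname{var}(\hat\tau)$. The choice $G=2(I-J/t)/(t-1)$ gives the average variance of a difference between two treatment means, which is the target of the classical analysis. Let $\kappa(G)$ be the infimum of those $\kappa$ for which some estimator satisfies

$$E(\hat V)\ge V_G\ \text{ for all }Y,\qquad E(\hat V)\le\kappa V_G\ \text{ for all }Y\in\mathcal A. \tag{7}$$

Thus $\kappa(G)$ is the least worst-case inflation under additivity among all conservative estimators.

For a symmetric matrix $Q$, consider $\hat V_Q=t^{-1}\operatorname{tr}(Q\hat S)$. By Proposition 2,

$$E(\hat V_Q)-V_G=t^{-1}\operatorname{tr}(QH)+t^{-2}\operatorname{tr}(T\Gamma),\qquad T=t\operatorname{dg}(Q-G)+G-2Q. \tag{8}$$

Suppose that

(d1) $Q$ is positive semidefinite with $Qe=0$, and

(d2) $T$ is positive semidefinite.

Then $\hat V_Q$ is conservative. Under additivity, $H$ and $\Gamma$ are multiples of $J$, so $E(\hat V_Q)=\{\operatorname{tr}(Q)/\operatorname{tr}(G)\}V_G$.

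**Theorem 3.** *(a) The value $\kappa(G)$ is the minimum of $\operatorname{tr}(Q)/\operatorname{tr}(G)$ subject to (d1) and (d2). For $t=3$ there is no such $Q$, and $\kappa(G)=\infty$.*

*(b) For $t\ge4$,*

$$\max\left\{\frac{t-2}{t-3},\ 1+\frac{4t}{(t-2)^2}\cdot\frac{\max_zG_{zz}}{\operatorname{tr}(G)}\right\}\le\kappa(G)\le1+\frac{4t}{(t-2)^2}.$$

*(c) If $t\ge4$ and the diagonal entries of $G$ are equal, then $\kappa(G)=(t-2)/(t-3)$. For the average variance, this is attained by*

$$\frac2t\cdot\frac{SS_E}{(t-1)(t-3)}, \tag{9}$$

*where $SS_E$ is the usual error sum of squares.*

*(d) If $t\ge4$ and $g=(1,-1,0,\dots,0)'$, then $\kappa(gg')=1+2t/(t-2)^2$. This is attained by $\hat V_Q$ with*

$$Q=\frac{t-1}{t-2}\,gg'+\frac4{t-2}\,uu'+\frac4{(t-2)^2(t-3)}\,P. \tag{10}$$

*Here $u=\big(\tfrac12,\tfrac12,-\tfrac1{t-2},\dots,-\tfrac1{t-2}\big)'$, and $P$ is the orthogonal projector onto the contrasts among treatments $3,\dots,t$.*

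**Remark 4.** The classical analysis divides $SS_E$ by $(t-1)(t-2)$. Part (c) says that replacing $t-2$ by $t-3$ protects the estimate of the average variance against every form of nonadditivity, and that no function of the data does so more cheaply. That (9) is conservative can also be read from the known expected mean squares (Wilk and Kempthorne, 1957; Sabbaghi and Rubin, 2014). Its optimality and the results for individual contrasts appear to be new. Part (c) also covers factorial contrasts with all coefficients $\pm1$.

Table 1 shows that the price is substantial in small squares and disappears as $t$ grows. In randomized blocks it is nil, by Example 1(ii). This is the precise sense in which Neyman was right to distinguish the two designs.

**Table 1.** Smallest inflation under additivity of a conservative variance estimator.

| Order $t$ | 3 | 4 | 5 | 6 | 8 | 12 |
|---|---|---|---|---|---|---|
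| Average variance | $\infty$ | 2.00 | 1.50 | 1.33 | 1.20 | 1.11 |
| Single comparison | $\infty$ | 3.00 | 2.11 | 1.75 | 1.44 | 1.24 |

## 6. Confidence intervals and concluding remarks

The estimator in Theorem 3(d) also supports large-sample inference.

**Theorem 4.** *Let $t\to\infty$, let $\hat\tau=\bar y(1)-\bar y(2)$, and let $Q$ be given by (10). Suppose that $t^{-2}\sum_{i,j}\{Y_{ij}(z)-\mu(z)\}^4$ is bounded uniformly in $z$ and $t$, and that $\Gamma_{11}+\Gamma_{22}$ is bounded away from zero. Then*

$$\frac{\hat\tau-\bar\tau}{\operatorname{var}(\hat\tau)^{1/2}}\to N(0,1)\ \text{ in distribution},\qquad \frac{\hat V_Q}{E(\hat V_Q)}\to1\ \text{ in probability}.$$

*Consequently, $\hat\tau\pm\Phi^{-1}(1-\alpha/2)\{(\hat V_Q)_+\}^{1/2}$ has asymptotic coverage at least $1-\alpha$. The limiting coverage equals $1-\alpha$ under additivity.*

Some questions remain open. Condition (5) is sufficient for nonnegativity, and we have not characterized all designs that admit a nonnegative Neymanian estimator. The estimator based on (10) can be negative in small squares. Outside cases (c) and (d), Theorem 3 gives $\kappa(G)$ as the value of a semidefinite program with explicit bounds, not in closed form. Finally, the impossibility results use unrestricted real outcomes and need not hold for binary ones.

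## Appendix: Proofs of results

### Proof of Proposition 1

Let $f(Y)=E(\hat V)$. This is a finite sum over assignments, and each term depends only on the entries observed under its assignment.

*Step 1: $f$ has quadratic growth.* Identify $Z$ with a cyclic group. For $h\in Z^N$, define

$$Y_i^h(z)=Y_i(z+h_i),\qquad \tilde Y_i^h(z)=Y_i(h_i).$$

Under an assignment $\mathbf z$, the schedules $Y^h$ and $\tilde Y^{h+\mathbf z}$ produce the same data. Summing over $h$ gives $\sum_hf(Y^h)=\sum_hf(\tilde Y^h)$. The terms on the left are nonnegative and include $f(Y)$. The schedules on the right are additive. By (1), $0\le f(Y)\le C\|Y\|^2$ for some constant $C$.

*Step 2: normal averages of $f$.* For a set $L$ of entries, let $Y_L$ agree with $Y$ on $L$ and vanish elsewhere. Möbius inversion gives

$$f=\sum_Lf_L,\qquad f_L(Y)=\sum_{L^*\subseteq L}(-1)^{|L\setminus L^*|}f(Y_{L^*}).$$

If no possible assignment reveals all of $L$, then $f_L=0$, because each term of $f$ is free of some entry in $L$. Every other $f_L$ has quadratic growth and depends only on entries that can be observed together.

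For a positive semidefinite $\Psi$, let $\Psi^\circ$ be obtained by setting to zero the positions of pairs that are never observed together. It follows that the mean $\varphi(\Psi)$ of $f(Y)$ under $Y\sim N(0,\Psi)$ is finite and depends on $\Psi$ only through $\Psi^\circ$. Identify quadratic forms with their symmetric matrices. By (1), $\varphi(\Psi)\ge\operatorname{tr}(A\Psi)$ always, and $\varphi(\Psi)\le\operatorname{tr}(U\Psi)$ when the range of $\Psi$ lies in $\mathcal A$.

*Step 3: separation.* With $\Psi$ ranging over positive semidefinite matrices, the convex cones

$$\mathcal C_1=\{(\Psi^\circ,r):r\le\operatorname{tr}(A\Psi)\},\qquad \mathcal C_0=\{(\Psi^\circ,r):\operatorname{range}(\Psi)\subseteq\mathcal A,\ r>\operatorname{tr}(U\Psi)\}$$

are disjoint by Step 2. Both have the origin in their closure. Hence there are an estimable $F$ and a real $\lambda$, not both zero, such that $\operatorname{tr}(F\Psi^\circ)-\lambda r$ is nonnegative on $\mathcal C_1$ and nonpositive on $\mathcal C_0$. Since $(0,-1)\in\mathcal C_1$, we have $\lambda\ge0$. Taking $\Psi=YY'$ shows that $F\ge\lambda A$ everywhere and $F\le\lambda U$ on $\mathcal A$.

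Suppose $\lambda=0$. Then $F$ is positive semidefinite and vanishes on $\mathcal A$, so it annihilates the indicator vector of each unit's entries. The entries of $F$ linking different treatments of one unit are zero by estimability. So the diagonal of $F$ is zero, and $F=0$, a contradiction. Thus $\lambda>0$, and a quadratic estimator with expectation $F/\lambda$ satisfies (1). ∎

### Proof of Theorem 1

We begin with (b). Let $S$ be the matrix of the bias. It is positive semidefinite, so we may write

$$S_{(i,z),(j,z^*)}=N^{-2}x_{iz}'x_{jz^*}$$

for some vectors $x_{iz}$. The bias equals $E(\hat V-\hat\tau_{\rm HT}^2)+\bar\tau^2$, and the first term is estimable. Therefore

$$x_{iz}'x_{jz^*}=g(z)g(z^*)\quad\text{whenever }\pi_{ij}(z,z^*)=0. \tag{11}$$

In particular, (11) applies when $i=j$ and $z\neq z^*$. Unbiasedness under the sharp null gives $\sum_zx_{iz}=0$ for each $i$. Hence

$$\|x_{iz}\|^2=-g(z)\sum_{z^*\ne z}g(z^*)=g(z)^2 .$$

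The vectors of unit $i$ thus have Gram matrix $gg'$, so $x_{iz}=g(z)\xi_i$ for a unit vector $\xi_i$. If $i$ and $j$ conflict, (11) gives $\xi_i'\xi_j=1$, that is, $\xi_i=\xi_j$. So $\xi_i$ takes a single value $v_w$ on each component. The bias is $N^{-2}\|\sum_i\tau_i\xi_i\|^2$, which is (3).

For (a), sufficiency follows from (2), (3) and Steps 1–3 of Section 3. For necessity, suppose $\hat V$ has the stated property. As an estimator of $\operatorname{var}(\hat\tau_{\rm HT})$, the statistic $\hat V-\hat\tau^2+\hat\tau_{\rm HT}^2$ has the same bias as $\hat V$. Apply Proposition 1 with $A=\operatorname{var}(\hat\tau_{\rm HT})$ and $U=A+\epsilon\bar\tau^2$. The resulting quadratic estimator is unbiased under the sharp null, so its bias has the form (3). Evaluating this at an additive schedule with $\bar\tau=1$, and using the triangle inequality,

$$\epsilon\ge N^{-2}\Big\|\sum_wM_wv_w\Big\|^2\ge(2M_W/N-1)_+^2. \qquad ∎$$

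### Proof of Theorem 2

Use an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\lambda_a$, and let subscripts $a,b$ denote coordinates in this basis. Put $\Lambda=\operatorname{tr}(\Sigma^2)$. The eigenvalues of $K$ are $k_a=\Lambda\lambda_a/(\Lambda-2\lambda_a^2)$, which are nonnegative by (5). The numerator of the second fraction in (6) equals

$$\sum_{a<b}(\lambda_ak_b+k_a\lambda_b)(s_ay_b-s_by_a)^2=y'R_sy,\ \text{ say}.$$

Clearly $R_s$ is positive semidefinite, $R_ss=0$ and $R_{-s}=R_s$. This proves nonnegativity and invariance.

Let $c$ have entries $\{Y_i(1)+Y_i(-1)\}/2$ and let $\delta$ have entries $s_i\tau_i/2$. Then $y=c+\delta$ and $\hat\tau_{\rm HT}-\bar\tau=2s'c/N$, so $\operatorname{var}(\hat\tau_{\rm HT})=4c'\Sigma c/N^2$. The cross term $c'R_s\delta$ is odd in $s$ and has mean zero. Since $E(s_as_b)$ is $\lambda_a$ for $a=b$ and zero otherwise,

$$\begin{aligned}
E(c'R_sc)&=\sum_bc_b^2\sum_{a\ne b}(\lambda_ak_b+k_a\lambda_b)\lambda_a\\
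&=\sum_bc_b^2\{k_b(\Lambda-2\lambda_b^2)+\lambda_b\operatorname{tr}(K\Sigma)\}=\{\Lambda+\operatorname{tr}(K\Sigma)\}\,c'\Sigma c .
\end{aligned}$$

The bias of $\tilde V$ is therefore a positive multiple of $E(\delta'R_s\delta)\ge0$. Under additivity, $\delta$ is a multiple of $s$, and the bias vanishes. ∎

### Proof of Proposition 2

We may take $\mu=0$. Fix $z$ and $z^*$, and drop these subscripts from $H$ and $\Gamma$. Average the product of $Y(z)$ at one cell and $Y(z^*)$ at another over all ordered pairs of cells of a given type. Call the average $m_0$ for identical cells, $m_1$ for distinct cells in a row, $m_2$ for distinct cells in a column, and $m_3$ for all other pairs. The zero-sum constraints give

$$m_0=\frac{t-1}tH+\frac{(t-1)^2}{t^2}\Gamma,\qquad m_1+m_2=\frac{t-2}tH-\frac{2(t-1)}{t^2}\Gamma,\qquad m_3=-\frac Ht+\frac\Gamma{t^2}.$$

The randomization sends any pair of cells to a uniformly distributed pair of the same type.

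If $z=z^*$, the cells receiving $z$ form $t$ identical pairs and $t(t-1)$ pairs of the last type. Hence

$$E\{\bar y(z)^2\}=\frac{m_0+(t-1)m_3}t=\frac{t-1}{t^2}\Gamma,\qquad E(\hat S_{zz})=m_0-m_3=H+\Big(1-\frac2t\Big)\Gamma .$$

If $z\neq z^*$, there are $t$ pairs in a row, $t$ in a column, and $t(t-2)$ of the last type. Hence

$$E\{\bar y(z)\bar y(z^*)\}=\frac{m_1+m_2+(t-2)m_3}t=-\frac\Gamma{t^2},$$

$$E(\hat S_{zz^*})=\frac t{t-2}\Big(m_1+m_2+\frac{2\Gamma}{t^2}\Big)=H-\frac2t\Gamma. \qquad ∎$$

### Proof of Theorem 3

*Reduction to $\hat V_Q$.* Suppose (7) holds with finite $\kappa$. By Proposition 1, some estimable quadratic form $F$ satisfies the same inequalities. By the pair counts in the preceding proof, the unobservable pairs are exactly those with the same cell and different treatments, and those with distinct cells in one row or column and the same treatment. This set, the space $\mathcal A$ and the form $V_G$ are preserved by row permutations, column permutations and transposition. We may therefore average $F$ over these operations.

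An entry of $F$ then depends only on the two treatments and on whether the two cells are identical, distinct in one row or column, or neither. The indicator matrices of these three relations span the same space as the projectors onto the mean, the row and column effects, and the residuals. Consequently

$$F=\mu'Q_0\mu+t^{-1}\operatorname{tr}(QH)+\operatorname{tr}(Q_1\Gamma)$$

for symmetric matrices $Q_0$, $Q$ and $Q_1$. Schedules that are constant over cells are additive and have $V_G=0$, so $Q_0=0$.

By Proposition 2, $F-E(\hat V_Q)=\operatorname{tr}(Q_2\Gamma)$ for a symmetric $Q_2$, and this form is estimable. Its coefficients at the two kinds of unobservable pair are nonzero multiples of the off-diagonal and the diagonal entries of $Q_2$, respectively. Hence $Q_2=0$, and $F-V_G$ is given by (8).

Now fix nonzero $\rho$ and $\eta$ satisfying the zero-sum constraints, and let $x\in\mathbb R^t$. The schedules $Y_{ij}(z)=x_z\rho_i$ show that $Q$ is positive semidefinite. The schedules $Y_{ij}(z)=x_z\eta_{ij}$ give (d2). For $x=e$ both are additive, and (7) yields $e'Qe=0$ and $\operatorname{tr}(Q)\le\kappa\operatorname{tr}(G)$. This proves the first assertion of (a). The minimum is attained whenever the constraints are feasible, since they define a closed set and the trace bounds $Q$.

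*Lower bounds.* Let $Q$ satisfy (d1) and (d2). Put $d_z=t(Q_{zz}-G_{zz})$ and $D=\sum_zd_z$. Then

$$Te=d,\qquad e'Te=D,\qquad T_{zz}=(1-2/t)d_z-G_{zz},\qquad \frac{\operatorname{tr}(Q)}{\operatorname{tr}(G)}=1+\frac D{t\operatorname{tr}(G)} .$$

The Cauchy–Schwarz inequality for $T$ gives $d_z^2\le T_{zz}D$. If $D=0$, then $d=0$ and some $T_{zz}$ is negative, which is impossible. So $D>0$ and

$$G_{zz}\le(1-2/t)d_z-d_z^2/D. \tag{12}$$

The right side of (12) is at most $(1-2/t)^2D/4$. Also, summing (12) and using $\sum_zd_z^2\ge D^2/t$ gives $\operatorname{tr}(G)\le(1-3/t)D$. The latter inequality is impossible for $t=3$, which completes (a). For $t\ge4$, the two inequalities give the lower bounds in (b).

*Upper bound in (b).* Let $u_z$ have entry $1$ at $z$ and $-1/(t-1)$ elsewhere. Let $P_z$ project onto the contrasts among the treatments other than $z$. Put

$$Q^{(z)}=\frac{t+2}{2(t-2)}\,u_zu_z'+\frac{(t+2)(3t-2)}{2(t-1)(t-2)^3}\,P_z,\qquad Q=\frac G2+\sum_zG_{zz}Q^{(z)} .$$

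Then (d1) holds, and $T=\sum_zG_{zz}T^{(z)}$, where $T^{(z)}=D^{(z)}-2Q^{(z)}$. Here $D^{(z)}$ is diagonal, with entry $2t/(t-2)$ at $z$ and $2t(t+2)/\{(t-1)(t-2)^2\}$ elsewhere. The range of $P_z$ is an eigenspace of $T^{(z)}$, with eigenvalue

$$\frac{(t+2)(2t^2-7t+2)}{(t-1)(t-2)^3}>0 .$$

Its orthogonal complement consists of vectors with an entry $x$ at $z$ and a common entry $x^*$ elsewhere. On these, the form $T^{(z)}$ equals $\{x+(t+2)x^*/(t-2)\}^2$. So (d2) holds. Finally, $\operatorname{tr}(Q^{(z)})=(t+2)^2/\{2(t-2)^2\}$, which gives $\operatorname{tr}(Q)/\operatorname{tr}(G)=1+4t/(t-2)^2$.

*Part (c).* Take

$$Q=\frac G2+\frac{\operatorname{tr}(G)}{2(t-3)}\Big(I-\frac Jt\Big).$$

Then $d_z=\operatorname{tr}(G)/(t-3)$ for all $z$, and $T=d_zJ/t$. So (d1) and (d2) hold, and the first lower bound in (b) is attained. For the average variance, $Q=2(t-2)(I-J/t)/\{(t-1)(t-3)\}$.

Let $SS_R$ and $SS_C$ be the row and column sums of squares. We have $(t-1)\operatorname{tr}(\hat S)=SS_R+SS_C+SS_E$. The row-paired covariances, including the variances, sum over all $z,z^*$ to $tSS_R/(t-1)$, and similarly for columns. Hence the off-diagonal entries of $\hat S$ sum to $SS_R+SS_C-2SS_E/(t-2)$. It follows that $\operatorname{tr}\{(I-J/t)\hat S\}=SS_E/(t-2)$, and $\hat V_Q$ equals (9).

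*Part (d).* The matrix (10) satisfies (d1), with $d_1=d_2=2t/(t-2)$ and $d_z=8t/(t-2)^3$ for $z\ge3$. We find that $Tg=0$, and that the range of $P$ is an eigenspace of $T$ with eigenvalue

$$\frac8{(t-2)^2}\Big(\frac t{t-2}-\frac1{t-3}\Big)>0 .$$

The orthogonal complement of these spaces consists of the vectors $(x,x,x^*,\dots,x^*)'$. On these, the form $T$ equals $4\{x+2x^*/(t-2)\}^2$. So (d2) holds. Since $D=4t^2/(t-2)^2$, the second lower bound in (b) is attained. ∎

### Proof of Theorem 4

We use two published results. Let $\sigma$ be a uniform permutation of $t$ letters.

(I) Let $\sigma^*$ be obtained from $\sigma$ by exchanging two positions chosen independently and uniformly. For every function $f$,

$$\operatorname{var}f(\sigma)\le\tfrac14(t-1)\,E\{f(\sigma^*)-f(\sigma)\}^2 .$$

This expresses the spectral gap $2/(t-1)$ of Diaconis and Shahshahani (1981). For a function of two independent permutations, the Efron–Stein inequality bounds the variance by the sum of the two corresponding terms.

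(II) Let $(c_{jk})$ have zero row and column sums. Then $\sum_jc_{j\sigma(j)}$ has mean zero and variance $v=\sum c_{jk}^2/(t-1)$. After standardization, its Kolmogorov distance from $N(0,1)$ is at most a universal constant times $\sum|c_{jk}|^3/(tv^{3/2})$ (Bolthausen, 1984).

Take $\mu=0$ and condition on the initial square. This does not change the moments in Proposition 2, and all bounds below are uniform in that square. Since $g'\Gamma g\le2(\Gamma_{11}+\Gamma_{22})$, we have

$$t\operatorname{var}(\hat\tau)\ge(1-2/t)(\Gamma_{11}+\Gamma_{22}),$$

which is bounded away from zero. By Jensen's inequality, the arrays $\eta(z)$ also have uniformly bounded average fourth powers.

*Normality.* Let $\sigma$ and $\omega$ be the row and column permutations. Suppose that column $j$ of the initial square has treatment $z$ in row $\psi_z(j)$. The row and column effects cancel, so

$$t(\hat\tau-\bar\tau)=\sum_jc_{j\omega(j)},\qquad c_{jk}=\eta_{\sigma\psi_1(j),k}(1)-\eta_{\sigma\psi_2(j),k}(2).$$

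Given $\sigma$, result (II) applies with $\sum|c_{jk}|^3=O(t^2)$ and

$$v=(t-1)(\Gamma_{11}+\Gamma_{22})-\frac2{t-1}\sum_jL\{\sigma\psi_1(j),\sigma\psi_2(j)\},\qquad L(i,i^*)=\sum_k\eta_{ik}(1)\eta_{i^*k}(2).$$

Each term of the sum over $j$ evaluates $L$ at a uniform pair of distinct rows. By the Cauchy–Schwarz inequality, it has second moment $O(t^2)$. An exchange in $\sigma$ changes at most four terms, so (I) gives $\operatorname{var}(v)=O(t)$. On the other hand, $E(v)=t^2\operatorname{var}(\hat\tau)$ is at least a constant multiple of $t$. Thus $v/E(v)\to1$ in probability, and the bound in (II) is $O_p(t^{-1/2})$. This proves asymptotic normality.

*Variance estimation.* Each $\hat S_{zz^*}$ is a combination, with bounded coefficients, of $\bar y(z)\bar y(z^*)$ and at most two averages of $t$ products of responses. By Proposition 2, $E|\bar y(z)\bar y(z^*)|=O(t^{-1})$. In each average, exchanging two rows or two columns changes at most four products. Every product has bounded second moment, because the image of each cell is uniform. By (I), each average has variance $O(t^{-1})$.

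Therefore $E|\hat S_{zz^*}-E(\hat S_{zz^*})|=O(t^{-1/2})$ uniformly in $z$ and $z^*$. The absolute values of the entries of (10) have a bounded sum, so $t\{\hat V_Q-E(\hat V_Q)\}\to0$ in probability. Since $tE(\hat V_Q)\ge t\operatorname{var}(\hat\tau)$ is bounded away from zero, $\hat V_Q/E(\hat V_Q)\to1$ in probability.

The coverage statements follow because $E(\hat V_Q)/\operatorname{var}(\hat\tau)$ is always at least one, and equals $1+2t/(t-2)^2$ under additivity. ∎
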